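\documentclass[11pt,leqno,twoside]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Gh}{\Gamma_h}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\dv}{\operatorname{div}}

\title[DG method for the Euler equations in curved domains]{Discontinuous Galerkin analysis of the compressible Euler equations in curved domains: necessity and sufficiency of superparametric walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 65M60; Secondary: 65M15, 76M10}
\keywords{Discontinuous Galerkin method; Compressible Euler equations; Slip wall; Isoparametric and superparametric elements; Relative entropy; Rellich identity}

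\begin{document}
\begin{abstract}
Computations going back to Bassi and Rebay indicate that isoparametric elements spoil the accuracy of the discontinuous Galerkin method for the compressible Euler equations at a curved wall, and that one more degree in the geometry repairs it.
We give proofs for solution degree $k$ and geometry degree $q$.
For smooth flows in two and three dimensions and $k\ge2$, the standard $L^2$-rate $k+1/2$ holds if $q\ge k+1$.
If $q\le k$, the rate is at most $q+1/2$ whenever the error in the wall normal is non-degenerate.
For steady plane flows that are not sonic on the wall and $3\le q\le k$, the worst-case rate is exactly $q$, and it is attained by the supersonic vortex.
We also show that two known corrections of the wall flux recover the rate $k+1/2$, one on isoparametric and the other on straight-sided meshes.
\end{abstract}
\maketitle

\section{Introduction}
The flow of an ideal gas in a bounded smooth domain $\Omega\subset\mathbb R^d$ $(d=2,3)$ with a solid wall $\Gamma=\partial\Omega$ is governed by
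\begin{align}
\partial_tu+\dv f(u)&=0\quad\text{in}\quad(0,T)\times\Omega,\label{euler}\\
U\cdot n&=0\quad\text{on}\quad(0,T)\times\Gamma.\label{slip}
\end{align}
Here $u=(\rho,m,E)$ collects density, momentum and total energy, $U=m/\rho$ is the velocity, and $n$ is the outer unit normal. With $\gamma>1$, the pressure and the flux are
\[
p=(\gamma-1)\big(E-\tfrac12\rho|U|^2\big),\qquad f(u)n=(U\cdot n)\,u+p\,(0,n,U\cdot n).
\]
We consider the discontinuous Galerkin (DG) method of degree $k\ge1$ on an approximate domain $\Omega_h$ made of curved simplices of degree $q\ge1$. The elements are called \emph{isoparametric} if $q=k$ and \emph{superparametric} if $q>k$. The standard way to impose \eqref{slip} is to reflect the velocity with respect to the normal $n_h$ of $\Gh=\partial\Omega_h$.

For second-order elliptic problems, isoparametric elements are known to suffice \cite{CR72,Len86}. The experience with \eqref{euler}--\eqref{slip} is different. Bassi and Rebay \cite{BR97} found that $k=q=1$ gives poor solutions and that $q=2$ cures them. Zwanenburg and Nadarajah \cite{ZN17} concluded from computations of the supersonic vortex that $q=k+1$ is necessary and sufficient for every $k$. On their stretched meshes the isoparametric rates are near $k+1/2$ and sometimes lower (about $3.3$ for $k=3$). Instead of raising $q$, one may also modify the reflection, by using the exact normal \cite{KB06} or by evaluating the discrete solution on the exact wall \cite{CGLR23,CB26}.

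To our knowledge, these conclusions about convergence rates rest on computation only. The rate $k+1/2$ is the standard one for DG methods on general meshes \cite{JP86}, and in general it cannot be improved even for linear transport \cite{Pet91}. Error estimates for nonlinear systems, such as \cite{ZS06,CLS26,Ran26}, do not address the approximation of a wall, and the recent analyses on curved domains \cite{YML26,Liu26} concern scalar equations. The stability of wall fluxes is studied in \cite{HGK19}. Closest to our subject are two papers on linear problems. Kopriva, Winters and Nordstr\"om \cite{KWN25} compared exact solutions of constant-coefficient systems on smoothly mapped domains and found that the derivative of the boundary error enters the bound. Ciallella \cite{Cia26} identified the terms by which corrected reflections produce energy in linear acoustics, and observed that on chords they are governed by an angle $O(h)$ and a distance $O(h^2)$.

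The purpose of this paper is to decide the question for the full nonlinear system. Let $u$ be a smooth solution, extended smoothly beyond $\Omega$, let $u_h$ be the DG solution, and put $\mathrm{err}=\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}$. For the standard reflection we prove in Section \ref{sec:upper} that
\begin{alignat*}{2}
\mathrm{err}&\le C(h^{k+1/2}+h^{q-1/2})&\qquad&\text{for all flows, if $k\ge2$ and $q\ge3$},\\
\mathrm{err}&\le Ch^{q}&&\text{for steady plane flows not sonic on $\Gamma$, if $3\le q\le k$},
\end{alignat*}
and in Section \ref{sec:lower} that, for all $1\le q\le k$,
\begin{alignat*}{2}
\mathrm{err}&\ge C^{-1}h^{q+1/2}&\qquad&\text{whenever $U\cdot n_h$ has its generic size $h^q$},\\
\mathrm{err}&\ge C^{-1}h^{q}&&\text{for steady supersonic plane flows on certain regular meshes}.
\end{alignat*}
Thus superparametric elements attain the standard rate $k+1/2$. Isoparametric elements generically miss the approximation order $k+1$, and they can have the exact rate $k$, as Section \ref{sec:example} shows for the supersonic vortex. The lower bounds also apply to discrete steady states. Moreover, Theorem \ref{thm:general} gives the rate $k+1/2$ for the exact-normal reflection with $q=k$, and for the shifted reflection with $q=1$.

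The upper bounds use the relative entropy of Dafermos and DiPerna \cite{Daf79,DiP79}, which was applied to high-order schemes in \cite{GMP15,Ran26}. The difficulty lies in one boundary term. The exact flow crosses $\Gh$ with the velocity $U\cdot n_h=O(h^q)$, and this defect is multiplied by the pressure error on $\Gh$, which the numerical dissipation does not control. An inverse trace inequality costs half an order. To avoid this loss we integrate the error in time and derive a discrete identity of Rellich type (cf.\ \cite{Rel40}) for the steady linearized Euler operator. For the matching lower bound we test the scheme with a continuous mesh-scale Mach wave and its reflection, so that the interior numerical fluxes drop out. The use of meshes aligned with characteristics to show sharpness goes back to Peterson \cite{Pet91}.

We treat the semi-discrete method with exact integration. The upper bounds require a flux that damps all waves, such as the local Lax--Friedrichs flux; the lower bounds do not. Some low degrees are covered only on a short time interval or not at all. Remark \ref{rem:open} lists what is left open.

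\section{Approximate domains and the DG scheme}
\subsection{Assumptions on the solution}
A state is \emph{admissible} if $\rho>0$ and $p>0$. We assume that $u\in C^\infty([0,T]\times\overline\Omega)$ is an admissible solution of \eqref{euler}--\eqref{slip}. We fix a smooth admissible extension to a neighborhood of $\overline\Omega$, again denoted by $u$, which is independent of $t$ if the flow is steady. The symbols $\rho,m,U,p$, the sound speed $c=(\gamma p/\rho)^{1/2}$ and the enthalpy $H=(E+p)/\rho$ refer to $u$ unless an argument is shown. With a subscript $h$ they refer to $u_h$.

The mesh size $h$ is always sufficiently small. We write $A\lesssim B$ or $A=O(B)$ for bounds whose constant $C$ is independent of $h$, of $t\in[0,T]$ and of $u_h$.

\subsection{Assumptions on approximate domains}
Let $\pi$ be the closest-point projection onto $\Gamma$ and $\hat K$ the reference simplex. We assume the following.
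\begin{enumerate}[label=(H\arabic*)]
\item $\overline\Omega_h$ is the union of a conforming mesh of elements $K=F_K(\hat K)$, where $F_K\in[\mathbb P_q]^d$ is a diffeomorphism of $\hat K$ onto $K$.
\item $|\nabla^jF_K|\lesssim h^j$ for $j=1,\dots,q$, and $|(\nabla F_K)^{-1}|\lesssim h^{-1}$.
\item $\Gh$ and $\Omega_h\setminus\Omega$ lie within the distance $Ch^{q+1}$ of $\Gamma$, and $|n_h-n\circ\pi|\lesssim h^q$ on $\Gh$.
\end{enumerate}
These are the usual properties of regular quasi-uniform curved meshes \cite{CR72,Len86}; for (H3), and for error analysis by extension to $\Omega_h$, see also \cite[Section 2]{Kas23}. By \eqref{slip} and (H3), the \emph{wall defect} $g:=U\cdot n_h$ satisfies
\begin{equation}\label{g}
|g|\lesssim h^q|U|+h^{q+1}\quad\text{on }\Gh.
\end{equation}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of $L^2(\Omega_h)$, and let $\|\cdot\|_\infty$ be the maximum norm. A subscript $\Gh$ or $\Fh$ indicates $L^2$ on the wall or on the union $\Fh$ of the interior faces. We put $\|w\|_\partial^2=\sum_K\|w\|_{L^2(\partial K)}^2$. Derivatives are taken elementwise. Each interior face carries a unit normal $n$ pointing from the side $-$ to the side $+$, and $[w]=w^--w^+$, $\{w\}=(w^-+w^+)/2$.

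The residual $r:=\partial_tu+\dv f(u)$ of the extension is smooth and vanishes in $\Omega$. Hence it vanishes to infinite order on $\Gamma$, and $\|r\|\lesssim h^{k+1}$.

Let $V_h=\{\varphi\mid\varphi\circ F_K\in[\mathbb P_k]^{d+2}\text{ for all }K\}$, and let $P_h$ be the $L^2$-projection onto $V_h$. Scaling to $\hat K$ gives, for $\varphi\in V_h$ and for a fixed smooth $w$,
\begin{gather}
h\|\nabla\varphi\|+h^{1/2}\|\varphi\|_\partial+h^{d/2}\|\varphi\|_\infty+h^{1+d/2}\|\nabla\varphi\|_\infty\lesssim\|\varphi\|,\label{inverse}\\
\|w-P_hw\|_\infty+h\|\nabla(w-P_hw)\|_\infty\lesssim h^{k+1}.\label{approx}
\end{gather}
By (H2), the matrix $(\nabla F_K)^{-1}$ differs from a constant by $O(1)$. The chain rule therefore yields
\begin{equation}\label{deriv}
\|(I-P_h)\partial_j\varphi\|\lesssim\|\varphi\|\qquad(\varphi\in V_h).
\end{equation}

\subsection{Numerical fluxes and wall conditions}
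With $\varsigma=\log(p\rho^{-\gamma})$, the entropy and the entropy variables are
\[
\eta(u)=-\frac{\rho\varsigma}{\gamma-1},\qquad v(u)=\eta'(u)=\Big(\frac{\gamma-\varsigma}{\gamma-1}-\frac{\rho|U|^2}{2p},\ \frac{\rho U}{p},\ -\frac\rho p\Big).
\]
We write $f_j$ for the flux in the $j$-th coordinate direction and $f_n'$ for the Jacobian of $u\mapsto f(u)n$. Recall that $\eta''$ is positive definite, that $\eta''f_j'$ is symmetric, and that $v\cdot f_j'=(\eta U_j)'$. Direct calculation shows
\begin{equation}\label{potential}
v\cdot u-\eta=\rho,\qquad v\cdot f(u)n-\eta\,U\cdot n=m\cdot n.
\end{equation}

For the numerical flux $\hat f(a,b,n)$ we consider two conditions.
\begin{enumerate}[label=(F\arabic*)]
\item $\hat f$ is locally Lipschitz, $\hat f(a,a,n)=f(a)n$, and $\hat f(a,b,n)=-\hat f(b,a,-n)$. Moreover $\hat f(Ra,Rb,Rn)=R\hat f(a,b,n)$ for orthogonal matrices $R$, which act on states and fluxes through the momentum component.
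\item $\hat f(a,b,n)=\frac12(f(a)+f(b))n-\frac12Q(a,b,n)(b-a)$, where $Q$ is locally Lipschitz and $\eta''(a)Q(a,a,n)$ is positive definite.
\end{enumerate}
Both hold for the local Lax--Friedrichs flux, and for Roe's flux if the moduli of all wave speeds are replaced by their maxima with a fixed positive number. The unmodified Roe flux satisfies (F1). We assume (F1) throughout, and (F2) only for the upper bounds.

At a point $x\in\Gh$ we define a unit vector $\nu$ and a normal velocity $\sigma[w]$ of a field $w$ in one of three ways.
\begin{enumerate}[label=(W\arabic*),start=0]
\item Standard reflection: $\nu=n_h(x)$ and $\sigma[w]=U(w(x))\cdot\nu$.
\item Exact-normal reflection: $\nu=n(\pi x)$ and $\sigma[w]=U(w(x))\cdot\nu$.
\item Shifted reflection, for $q=1$: $\nu=n(\pi x)$ and $\sigma[w]=U(w(\pi x))\cdot\nu$. If $w\in V_h$, then $w(\pi x)$ is the value of the polynomial belonging to the element that contains $x$.
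\end{enumerate}
Condition (W1) is due to \cite{KB06}, and (W2) is a version of the correction of \cite{CGLR23}. Put $\sigma_h=\sigma[u_h]$. On $\Gh$ we set $u_h^-=u_h$, and we let $u_h^+$ be the state with density $\rho_h$, pressure $p_h$ and velocity $U_h-2\sigma_h\nu$. We write $\hat f=\hat f(u_h^-,u_h^+,n)$ on all faces, with $n=n_h$ on $\Gh$. The scheme is to find an admissible $u_h\in C^1([0,T];V_h)$ such that
\begin{equation}\label{scheme}
(\partial_tu_h,\varphi)-(f(u_h),\nabla\varphi)+(\hat f,[\varphi])_{\Fh}+(\hat f,\varphi)_{\Gh}=0\qquad\forall\varphi\in V_h.
\end{equation}

\subsection{Error equation}
We use the notation
\[
e=u_h-u=\xi+\delta,\quad\xi=P_he,\quad\delta=P_hu-u,\qquad N=\|e\|+h^{k+1},\quad N_*(t)=\max_{[0,t]}N.
\]
By \eqref{inverse} and \eqref{approx},
\begin{equation}\label{etrace}
\|e\|_\partial\lesssim h^{-1/2}N,\qquad\|e\|_\infty\lesssim h^{-d/2}\|e\|+h^{k+1}.
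\end{equation}

\begin{lem}
For all $\varphi\in V_h$ we have
\begin{equation}\label{erreq}
(\partial_te+r,\varphi)-(f(u_h)-f(u),\nabla\varphi)+(\hat f-f(u)n,[\varphi])_{\Fh}+(\hat f-f(u)n_h,\varphi)_{\Gh}=0.
\end{equation}
In the case \textup{(W0)}, if $\|e\|_\infty$ is small enough, there is a function $p^*$ on $\Gh$ such that
\begin{equation}\label{wallflux}
\hat f-f(u)n_h=(p^*-p)(0,n_h,0)-\rho g\,(1,U,H),\qquad|p^*-p_h|\lesssim|\sigma_h|.
\end{equation}
\end{lem}
\begin{proof}
Test the definition of $r$ with $\varphi$, integrate by parts, and subtract the result from \eqref{scheme}. This gives \eqref{erreq}.

For (W0), let $R$ be the reflection with $Rn_h=-n_h$. Then $u_h^\pm=Ru_h^\mp$, so (F1) gives $\hat f=-R\hat f$. This means $\hat f=(0,p^*n_h,0)$. The states $u_h^\pm$ are within $O(|\sigma_h|)$ of a state with pressure $p_h$ and zero normal velocity, whose flux is $(0,p_hn_h,0)$. The Lipschitz continuity of $\hat f$ gives the bound for $p^*$. Finally, $f(u)n_h=\rho g(1,U,H)+p(0,n_h,0)$.
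\end{proof}

We shall also use symmetrizing variables. Define an invertible matrix $M=M(u)$ by
\[
M^{-1}w=y=(y_p,y_U,y_\varsigma):=\Big(\frac{p'(u)w}{\rho c},\ U'(u)w,\ \varsigma'(u)w\Big).
\]
The form of \eqref{euler} in the variables $(p,U,\varsigma)$ shows that $A_n:=M^{-1}f_n'M$ is the symmetric matrix
\begin{equation}\label{An}
A_ny=(U\cdot n)\,y+c\,(y_U\cdot n,\ y_pn,\ 0)\qquad(n\in\mathbb R^d).
\end{equation}
One checks that $M(c,0,0)=\rho(1,U,H)$ and $M(0,n,0)=\rho(0,n,U\cdot n)$. Hence a vector $z=(z_\rho,z_m,z_E)=M^{-\top}\zeta$ satisfies, on $\Gh$,
\begin{equation}\label{dual}
\rho(1,U,H)\cdot z=c\,\zeta_p,\qquad\rho\,z_m\cdot n_h=\zeta_U\cdot n_h+O(h|\zeta|).
\end{equation}

\section{Relative entropy inequality}
In this section we assume (F2) and work at a time at which
\begin{equation}\label{apriori}
\|e\|\le h^{(d+1)/2},\qquad\text{so that}\qquad\|e\|_\infty\lesssim h^{1/2}.
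\end{equation}
We set
\[
\eta(a\,|\,u)=\eta(a)-\eta(u)-v(u)\cdot(a-u),\qquad\mathcal E=\int_{\Omega_h}\eta(u_h\,|\,u),\qquad\mathcal D=\|[u_h]\|_{\Fh}^2+\|\sigma_h\|_{\Gh}^2.
\]
Then $\mathcal E$ is comparable to $\|e\|^2$.

\subsection{An identity}
Following Tadmor \cite{Tad87}, we define the entropy dissipation of the flux by
\[
D(a,b,n)=(m(b)-m(a))\cdot n-(v(b)-v(a))\cdot\hat f(a,b,n).
\]
By \eqref{potential}, the gradient of $m\cdot n$ with respect to $v$ is $f(u)n$. The central part of $\hat f$ therefore contributes to $D$ only the error $O(|b-a|^3)$ of a trapezoidal rule. It follows from (F2) that
\begin{equation}\label{diss}
D(a,b,n)\ge C^{-1}|b-a|^2
\end{equation}
if $a$ and $b$ are sufficiently close to one value of $u$.

Let $\mathcal R(\varphi)$ be the left-hand side of \eqref{scheme}, for arbitrary piecewise smooth $\varphi$. We abbreviate $v=v(u)$ and $v_h=v(u_h)$, and we put
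\[
B=\hat f\cdot(v_h-v)-(m_h-m)\cdot n_h\quad\text{on }\Gh.
\]

\begin{lem}\label{lem:identity}
We have
\[
\mathcal R(v_h-v)=\frac{d\mathcal E}{dt}+\int_{\Fh}D(u_h^-,u_h^+,n)+\int_{\Gh}B+(\eta''(u)r,e)+\big(f(u_h)-f(u)-f'(u)e,\nabla v\big).
\]
\end{lem}
\begin{proof}
Differentiating $\mathcal E$ gives $(\partial_tu_h,v_h-v)=d\mathcal E/dt+(\eta''(u)\partial_tu,e)$. By \eqref{potential}, $\sum_jf_j(w)\cdot\partial_jv(w)=\dv m(w)$ for every smooth admissible $w$. Therefore
\[
(f(u_h),\nabla v_h)=\int_{\Fh}[m_h]\cdot n+\int_{\Gh}m_h\cdot n_h,\qquad(f(u),\nabla v)=\int_{\Gh}m\cdot n_h.
\]
The symmetry of $\eta''f_j'$ gives $(f'(u)e,\nabla v)=(\eta''(u)\dv f(u),e)$. On $\Fh$ we have $[v]=0$ and $\hat f\cdot[v_h]-[m_h]\cdot n=D$. Adding these relations proves the lemma.
\end{proof}

\subsection{The wall term}
Let $u^\circ$ be the state on $\Gh$ with density $\rho_h$, pressure $p_h$ and velocity $U_h-\sigma_h\nu$. Its normal velocity is
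\[
\tau_h:=U_h\cdot n_h-\sigma_h\,\nu\cdot n_h.
\]
This vanishes for (W0). For the corrected conditions it approximates $g$, according to the next lemma, which is proved in Appendix \ref{app}.

\begin{lem}\label{lem:tau}
We have $|\sigma_h|\lesssim h^{1/2}$, $|\tau_h|\lesssim h$, and $\|\tau_h-g\|_{\Gh}\lesssim h^{1/2}N+\|\sigma[u]\|_{\Gh}$.
\end{lem}

\begin{lem}\label{lem:wall}
At every point of $\Gh$,
\[
B\ge C^{-1}\sigma_h^2+\frac\rho p(p_h-p)(\tau_h-g)-C\big(h|e|^2+|\tau_h-g|^2\big).
\]
\end{lem}
\begin{proof}
The mean of $m(u_h^\pm)$ is $m(u^\circ)$, and the mean of $v(u_h^\pm)$ is $v(u^\circ)-(\rho_h\sigma_h^2/(2p_h),0,0)$. With $\Delta:=\hat f-f(u^\circ)n_h$ we thus have $B=\frac12D(u_h^-,u_h^+,n_h)+I_1+I_2+I_3$, where
\[
I_1=f(u^\circ)n_h\cdot(v(u^\circ)-v)-(m(u^\circ)-m)\cdot n_h,\qquad I_2=\Delta\cdot(v(u^\circ)-v),\qquad I_3=-\frac{\rho_h\sigma_h^2}{2p_h}\hat f_\rho.
\]
Here $D\ge C^{-1}\sigma_h^2$ by \eqref{diss}, and $|u^\circ-u|\lesssim|e|+|\sigma_h|$.

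Using \eqref{potential} and $f(u^\circ)n_h=\tau_hu^\circ+p_h(0,n_h,\tau_h)$, we find
\[
I_1=\tau_h\big(\eta(u^\circ)-v\cdot u^\circ\big)+\frac{\rho p_h}{p}(\tau_h-g)+\rho g=\tau_h\,\eta(u^\circ\,|\,u)+\frac\rho p(p_h-p)(\tau_h-g).
\]
The first term on the right is $O(h|e|^2+h\sigma_h^2)$ by Lemma \ref{lem:tau}.

The states $u_h^\pm$ are smooth functions of $(u^\circ,\sigma_h,\nu)$, and they equal $u^\circ$ when $\sigma_h=0$. Hence (F2) gives $\Delta=\sigma_hG(u^\circ,\sigma_h,\nu,n_h)$ with a locally Lipschitz $G$. Replace $\nu$ by $n_h$ and remove the normal velocity $\tau_h$ from $u^\circ$. This changes the arguments of $G$ by $O(h)$. It also turns the two states into mirror images, for which $\Delta$ is parallel to $(0,n_h,0)$, as in the proof of \eqref{wallflux}. Consequently,
\[
\Delta=O(|\sigma_h|)\,(0,n_h,0)+O(h|\sigma_h|).
\]
Since $|g|\lesssim h$,
\[
(0,n_h,0)\cdot(v(u^\circ)-v)=\frac{\rho_h}{p_h}\tau_h-\frac\rho pg=O(|\tau_h-g|+h|e|).
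\]
We obtain $|I_2|\lesssim|\sigma_h|\,(|\tau_h-g|+h|e|+h|\sigma_h|)$. Moreover $\hat f_\rho=\rho_h\tau_h+\Delta_\rho=O(h)$, so that $|I_3|\lesssim h\sigma_h^2$. Young's inequality completes the proof.
\end{proof}

\subsection{The projection defect}
The function $v_h-v$ does not belong to $V_h$, so $\mathcal R(v_h-v)$ has to be estimated.

\begin{lem}\label{lem:defect}
With $\tilde N=N+h^{k+1/2}$ we have $|\mathcal R(v_h-v)|\lesssim\tilde N^2+\mathcal D^{1/2}\tilde N$.
\end{lem}
\begin{proof}
By \eqref{scheme}, $\mathcal R(v_h-v)=\mathcal R(\psi)$ for $\psi=(I-P_h)(v_h-v)$. Let $u_K$ be the value of $u$ at some point of $K$. By \eqref{apriori}, $v_h-v=\eta''(u_K)e+\psi_1$ on $K$, where $|\psi_1|\lesssim h^{1/2}|e|$. Hence $\psi=\eta''(u_K)\delta+(I-P_h)\psi_1$, and \eqref{inverse}, \eqref{approx} and \eqref{etrace} give
\begin{equation}\label{psi}
\|\psi\|+h^{1/2}\|\psi\|_\partial\lesssim h^{1/2}\tilde N.
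\end{equation}

We integrate by parts in $\mathcal R(\psi)$ and use $\psi\perp V_h$. On a face, $\hat f$ differs from the one-sided fluxes $f(u_h)n$ by $O(|[u_h]|)$ or $O(|\sigma_h|)$. Thus
\[
|\mathcal R(\psi)|\lesssim\|(I-P_h)\dv f(u_h)\|\,\|\psi\|+\mathcal D^{1/2}\|\psi\|_\partial.
\]
On $K$ we decompose
\[
\partial_jf_j(u_h)=\partial_jf_j(u)+(f_j'(u_h)-f_j'(u))\partial_ju+f_j'(u_h)\partial_j\delta+(f_j'(u_h)-f_j'(u_K))\partial_j\xi+f_j'(u_K)\partial_j\xi.
\]
By \eqref{inverse}--\eqref{deriv} and \eqref{apriori}, the distances of these five terms from $V_h$ are bounded by constant multiples of $h^{k+1}$, $N$, $h^k$, $h^{-1/2}N$ and $N$. Therefore $\|(I-P_h)\dv f(u_h)\|\lesssim h^{-1/2}\tilde N$, and \eqref{psi} gives the assertion.
\end{proof}

The last two terms in Lemma \ref{lem:identity} are $O(N^2)$, and so is $h\|e\|_{\Gh}^2$. Lemmas \ref{lem:identity}--\ref{lem:defect}, the bound \eqref{diss} and Young's inequality therefore give the following result.

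\begin{prop}\label{prop:energy}
Under \eqref{apriori}, each of the wall conditions \textup{(W0)--(W2)} satisfies
\[
\frac{d\mathcal E}{dt}+C^{-1}\mathcal D\le C\big(N^2+h^{2k+1}+\|\sigma[u]\|_{\Gh}^2\big)+\Big(\frac\rho p(g-\tau_h),\ p_h-p\Big)_{\Gh}.
\]
\end{prop}

\section{Upper bounds for the error}\label{sec:upper}
In this section we assume (F2) and take $u_h(0)=P_hu(0)$.

\subsection{General flows}
\begin{thm}\label{thm:general}
Let $d=2,3$ and set
\[
s=\begin{cases}\min\{k+\frac12,\ q-\frac12\}&\text{for \textup{(W0)}},\\ \min\{k+\frac12,\ q+\frac12\}&\text{for \textup{(W1)}},\\ k+\frac12&\text{for \textup{(W2)}}.\end{cases}
\]
If $s\ge5/2$, then \eqref{scheme} has a unique solution on $[0,T]$ for small $h$, and
\[
\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}\le Ch^s.
\]
If $d=2$ and $s=3/2$, the same holds on an interval $[0,T_0]$ with $T_0>0$ independent of $h$.
\end{thm}
\begin{proof}
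The scheme is a system of ordinary differential equations with a locally Lipschitz right-hand side. Condition \eqref{apriori} holds strictly at $t=0$, and the solution can be continued as long as it holds.

By (H3) and \eqref{slip}, $\sigma[u]$ is $O(h^q)$, $O(h^{q+1})$ and $0$ in the three cases. By Lemma \ref{lem:tau} and \eqref{etrace}, the last term in Proposition \ref{prop:energy} is bounded by
\[
C\big(h^{1/2}N+\|\sigma[u]\|_{\Gh}\big)h^{-1/2}N\lesssim N^2+h^{-1}\|\sigma[u]\|_{\Gh}^2.
\]
Hence $d\mathcal E/dt\lesssim\mathcal E+h^{2s}$. Gronwall's lemma gives $\|e(t)\|^2\le C(h^{2k+2}+th^{2s})$ as long as \eqref{apriori} holds. For small $h$ the right-hand side is at most $h^{d+1}/2$, on $[0,T]$ if $s\ge5/2$, and for $t\le1/(4C)$ if $d=2$ and $s=3/2$. So \eqref{apriori} persists on these intervals.
\end{proof}

\subsection{Steady plane flows}
We now remove the loss of half an order for (W0). Throughout this subsection,
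\begin{equation}\label{steady}
d=2,\qquad2\le q\le k,\qquad\partial_tu=0,\qquad\kappa:=|U|^2-c^2\ne0\ \text{ on }\Gamma.
\end{equation}
Stagnation points on the wall and sonic points in the interior are allowed. Let $U^\perp=(-U_2,U_1)$, let $\tilde n$ be a smooth vector field equal to $n\circ\pi$ near $\Gamma$, and put $\lambda=\kappa\,U^\perp\cdot\tilde n$. We define a smooth matrix field $\Lambda$ as follows: for $w\in\mathbb R^4$ and $y=M^{-1}w$,
\begin{equation}\label{multiplier}
\Lambda w=M^{-\top}\zeta,\qquad\zeta=\lambda\big(|U|^2\mu,\ \kappa y_pU^\perp-c\mu U,\ 0\big),\qquad\mu=U^\perp\cdot y_U.
\end{equation}

\begin{lem}\label{lem:multiplier}
The matrix $\Lambda^\top f_n'(u)$ is symmetric for all $n\in\mathbb R^2$. On $\Gh$, the vector $z=\Lambda w$ satisfies
\begin{gather}
|(1,U,H)\cdot z|\lesssim|\mu|,\qquad\rho\,z_m\cdot n_h=\kappa^2|U|^2y_p+O(h|w|),\label{mult1}\\
(p'(u)w)\,z_m\cdot n_h-\tfrac12z\cdot f_{n_h}'(u)w=\tfrac12c|U|^2(\kappa^2y_p^2-\kappa\mu^2)+O(h|w|^2).\label{mult2}
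\end{gather}
\end{lem}
\begin{proof}
Let $\tilde y$ and $\tilde\mu$ correspond to a second vector $\tilde w$. We insert \eqref{An} and use
\[
|U|^2\,\tilde y_U\cdot n-(U\cdot\tilde y_U)(U\cdot n)=\tilde\mu\,U^\perp\cdot n.
\]
This gives
\[
\Lambda w\cdot f_n'\tilde w=\zeta\cdot A_n\tilde y=\lambda\kappa(U\cdot n)(\mu\tilde y_p+y_p\tilde\mu)+\lambda c\,(U^\perp\cdot n)(\mu\tilde\mu+\kappa y_p\tilde y_p),
\]
which is symmetric in $w$ and $\tilde w$. On $\Gh$ we have $U\cdot n_h=O(h)$ and $\lambda\,U^\perp\cdot n_h=\kappa|U|^2+O(h)$. Hence \eqref{mult1} follows from \eqref{dual}, and
\[
z\cdot f_{n_h}'w=c\kappa|U|^2(\mu^2+\kappa y_p^2)+O(h|w|^2).
\]
Since $p'(u)w=\rho cy_p$, we obtain \eqref{mult2}.
\end{proof}

The next proposition bounds the trace of the time-integrated pressure error without a negative power of $h$. Put
\[
\bar e(t)=\int_0^te,\qquad Y(t)=N_*(t)+\Big(\int_0^t\mathcal D\Big)^{1/2}+h^q.
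\]

\begin{prop}\label{prop:trace}
Assume \textup{(W0)}, \eqref{steady}, and $\|e\|\le h^2$ on $[0,t]$. Then
\[
\big\|\,|U|\,p'(u)\bar e(t)\big\|_{\Gh}\lesssim t^{1/2}Y(t).
\]
\end{prop}
\begin{proof}
Fix $t$ and put $\varepsilon=t^{1/2}Y(t)$. Let $y$, $\mu$ and $z=\Lambda\bar e$ be given by \eqref{multiplier} with $w=\bar e(t)$. We have to show that $W:=\|\,|U|y_p\|_{\Gh}\lesssim\varepsilon$. By \eqref{etrace} and the Cauchy--Schwarz inequality in time,
\begin{equation}\label{ebar}
\|\bar e\|+h^{1/2}\|\bar e\|_\partial\lesssim tY\lesssim\varepsilon,\qquad\|[\bar e]\|_{\Fh}\le\int_0^t\mathcal D^{1/2}\le\varepsilon.
\end{equation}
On $\Gh$ we have $y_U\cdot n_h=\int_0^t(\sigma_h-g+O(|e|^2))$, and $\|e\|_\infty\|e\|_{\Gh}\lesssim N$. Since $U^\perp$ is parallel to $n_h$ up to $O(h)$, it follows that
\begin{equation}\label{mu}
\|\mu\|_{\Gh}\lesssim\|y_U\cdot n_h\|_{\Gh}+h\|\bar e\|_{\Gh}\lesssim\varepsilon.
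\end{equation}

\emph{Step 1: the Rellich identity.} For piecewise smooth functions define
\[
b_h(w,\varphi)=-(f'(u)w,\nabla\varphi)+(f_n'(u)\{w\},[\varphi])_{\Fh}+(p'(u)w,\varphi_m\cdot n_h)_{\Gh}.
\]
The symmetry of $\Lambda^\top f_j'$ gives
\[
f_j'\bar e\cdot\partial_jz=\tfrac12\partial_j(z\cdot f_j'\bar e)+O(|\bar e|^2),\qquad f_n'\{\bar e\}\cdot[z]=\tfrac12[z\cdot f_n'\bar e].
\]
After integration over the elements, the interior face terms in $b_h(\bar e,z)$ cancel. What remains on $\Gh$ is the left-hand side of \eqref{mult2}. As $|\kappa|$ is bounded below on $\Gh$, we obtain from \eqref{ebar} and \eqref{mu} that
\begin{equation}\label{rellich}
b_h(\bar e,z)\ge C^{-1}W^2-C\varepsilon^2.
\end{equation}

\emph{Step 2: the integrated error equation.} We integrate \eqref{erreq} over $(0,t)$ with a fixed $\varphi\in V_h$. We use \eqref{wallflux} and the expansions
\begin{align*}
f(u_h)-f(u)&=f'(u)e+O(|e|^2)&&\text{in }\Omega_h,\\
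\hat f-f(u)n&=f_n'(u)\{e\}+O(|[e]|+|e^-|^2+|e^+|^2)&&\text{on }\Fh,\\
p^*-p&=p'(u)e+O(|\sigma_h|+|e|^2)&&\text{on }\Gh.
\end{align*}
Because $u$ is steady, the linear parts add up to $b_h(\bar e,\varphi)$. By \eqref{inverse} and $N\lesssim h^2$, the quadratic parts contribute at most
\[
C\int_0^t\big(\|e\|^2\|\nabla\varphi\|_\infty+\|e\|_\partial^2\|\varphi\|_\infty\big)\lesssim h^{-2}N_*^2\|\varphi\|\lesssim Y\|\varphi\|.
\]
Since $\|e(t)-e(0)+tr\|\lesssim Y$ and $t\|g\|_{\Gh}\lesssim\varepsilon$, we arrive at
\begin{equation}\label{bphi}
|b_h(\bar e,\varphi)|\lesssim Y\|\varphi\|+\varepsilon\big(\|[\varphi]\|_{\Fh}+\|\varphi_m\cdot n_h\|_{\Gh}+\|(1,U,H)\cdot\varphi\|_{\Gh}\big).
\end{equation}

\emph{Step 3: the test function.} Let $\Lambda_K$ be the value of $\Lambda$ at a point of $K$, and choose $\varphi|_K=\Lambda_KP_h\bar e$. Then $\varphi\in V_h$ and $Y\|\varphi\|\lesssim tY^2=\varepsilon^2$. The difference $z-\varphi=(\Lambda-\Lambda_K)P_h\bar e+t\Lambda\delta$ satisfies
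\[
\|\nabla(z-\varphi)\|+h^{-1/2}\|z-\varphi\|_\partial\lesssim\|\bar e\|+th^k\lesssim\varepsilon,
\]
where we used $q\le k$. With \eqref{ebar} this gives $|b_h(\bar e,z-\varphi)|\lesssim\varepsilon^2$. It also allows us to replace $\varphi$ by $z$ in the parenthesis of \eqref{bphi}, at the cost $O(\varepsilon)$. By \eqref{mult1}, \eqref{ebar} and \eqref{mu}, that parenthesis is then $O(W+\varepsilon)$. Now \eqref{rellich} yields $W^2\lesssim\varepsilon^2+\varepsilon W$, and hence $W\lesssim\varepsilon$.
\end{proof}

\begin{thm}\label{thm:steady}
Assume \textup{(W0)} and \eqref{steady}. If $q\ge3$, then for small $h$
\[
\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}\le Ch^q.
\]
If $q=2$, the solution exists and obeys this bound on an interval $[0,T_0]$ with $T_0>0$ independent of $h$.
\end{thm}
\begin{proof}
Suppose that $\|e\|\le h^2$ on $[0,t]$, so that \eqref{apriori} holds there. We integrate Proposition \ref{prop:energy}, in which $\tau_h=0$ and $\sigma[u]=g$. Since $\rho g/p$ does not depend on time,
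\[
\int_0^t\Big(\frac\rho pg,\ p_h-p\Big)_{\Gh}=\Big(\frac\rho pg,\ p'(u)\bar e(t)\Big)_{\Gh}+O\Big(h^q\int_0^t\|e\|_{\Gh}^2\Big).
\]
By \eqref{g}, Proposition \ref{prop:trace} and \eqref{ebar}, the first term on the right is $O(h^qt^{1/2}Y(t))$. The second is $O(\int_0^tN^2)$. These bounds are nondecreasing in $t$. Therefore $Y_0:=Y-h^q$ satisfies
\[
Y_0(t)^2\lesssim h^{2k+2}+th^{2q}+t^{1/2}h^q\big(Y_0(t)+h^q\big)+\int_0^tY_0^2.
\]
Young's inequality and Gronwall's lemma give $Y_0(t)^2\le C(h^{2k+2}+t^{1/2}h^{2q})$. For small $h$ this is at most $h^4/2$, on $[0,T]$ if $q\ge3$, and for $Ct^{1/2}\le1/4$ if $q=2$. We conclude by continuation as in Theorem \ref{thm:general}.
\end{proof}

\section{Lower bounds for the error}\label{sec:lower}
In this section $1\le q\le k$, the wall condition is (W0), and the flux is only assumed to satisfy (F1). We let $u_h$ be any solution of \eqref{scheme} on $[0,T]$, with an \emph{arbitrary} initial value. In particular, $u_h$ may be a discrete steady state.

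\subsection{General meshes}
\begin{thm}\label{thm:lower1}
Let $d=2,3$, and suppose that $\|g(0)\|_{\Gh}\ge C^{-1}h^q$. Then for small $h$
\[
\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}\ge C^{-1}h^{q+1/2}.
\]
\end{thm}
\begin{proof}
We may assume $\|e\|\le\varepsilon_0h^{q+1/2}$ on $[0,T]$, where $\varepsilon_0>0$ is small and fixed. Since $q+1/2\ge d/2$, \eqref{etrace} shows that $u_h$ stays in a fixed compact set of admissible states.

We have $\partial_tm\cdot n=0$ on $\Gamma$, and therefore $|\partial_t(\rho g)|\lesssim h^q$. For a sufficiently small fixed $t_1>0$, the function $G=\int_0^{t_1}\rho g\,dt$ thus satisfies $\|G\|_{\Gh}\ge C^{-1}h^q$. Let $\Pi$ be the facewise $L^2(\Gh)$-projection onto the traces of the scalar finite element functions. By (H2), the derivatives of order $j$ of $m\circ F_K$ and of $n_h\circ F_K$ along a reference face are $O(h^j)$. Hence $\|G-\Pi G\|_{\Gh}\lesssim h^{k+1}$, and $\|\Pi G\|_{\Gh}\ge C^{-1}h^q$.

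An element has at most one face on $\Gh$. Indeed, the normals of two faces are separated by (H2), while two wall normals of one element would differ by $O(h)$ by (H3). We can therefore extend $\Pi G$ to a scalar finite element function $\varphi_0$, supported in the boundary elements, with $\|\varphi_0\|\lesssim h^{1/2}\|\Pi G\|_{\Gh}$.

Take $\varphi=(\varphi_0,0,0)$ in \eqref{erreq} and integrate over $(0,t_1)$. By \eqref{wallflux}, the wall term equals $-\|\Pi G\|_{\Gh}^2$. The Lipschitz continuity of $f$ and $\hat f$ gives
\[
\|\Pi G\|_{\Gh}^2\lesssim N_*(T)\big(\|\varphi_0\|+\|\nabla\varphi_0\|+h^{-1/2}\|\varphi_0\|_\partial\big)\lesssim h^{-1/2}N_*(T)\|\Pi G\|_{\Gh}.
\]
Thus $N_*(T)\ge C^{-1}h^{q+1/2}$. The term $h^{k+1}$ in $N_*$ is negligible because $q\le k$.
\end{proof}

The hypothesis on $g$ is the normal situation for interpolated walls, as we now check in the plane. Let $\Phi(\alpha)$ be a smooth regular parametrization of an arc of $\Gamma$ through $x_0=\Phi(0)$. Suppose that the corresponding part of $\Gh$ is the piecewise $\mathbb P_q$-interpolant $\Phi_h$ of $\Phi$. The intervals $[\alpha_i,\alpha_{i+1}]$ have lengths $h_i$ comparable to $h$, and the reference nodes $0=\hat x_0<\dots<\hat x_q=1$ are fixed. Put
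\[
\omega(\hat x)=\prod_{l=0}^q(\hat x-\hat x_l),\qquad g_0(\alpha)=\frac{(U\cdot\Phi')\,(\Phi^{(q+1)}\cdot n)}{(q+1)!\,|\Phi'|},
\]
where $U$ and $n$ are evaluated at $\Phi(\alpha)$.

\begin{lem}\label{lem:g}
For $\alpha=\alpha_i+h_i\hat x$ with $0<\hat x<1$, we have
\[
g(\Phi_h(\alpha))\,|\Phi_h'(\alpha)|=h_i^q\,\omega'(\hat x)\,g_0(\alpha)+O(h^{q+1}).
\]
\end{lem}
\begin{proof}
Let $J$ be the rotation by a right angle with $J\Phi'=|\Phi'|n$. The left-hand side equals
\[
U(\Phi_h)\cdot J\Phi_h'=U(\Phi)\cdot J(\Phi_h-\Phi)'+O(h^{q+1})=\frac{U\cdot\Phi'}{|\Phi'|}\,n\cdot(\Phi-\Phi_h)'+O(h^{q+1}),
\]
because $U(\Phi)$ is tangential. Taylor expansion gives $(\Phi-\Phi_h)'=h_i^q\omega'(\hat x)\Phi^{(q+1)}/(q+1)!+O(h^{q+1})$.
\end{proof}

\begin{rem}
Theorem \ref{thm:lower1} therefore applies as soon as the initial velocity and $\Phi^{(q+1)}\cdot n$ are both nonzero at one point of the wall. For $q=1$ the second condition says that the curvature is nonzero. On inscribed polygons the rate is then at most $3/2$, however large $k$ is.
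\end{rem}

\subsection{Meshes aligned with Mach lines}
Let $d=2$, let $u$ be steady, and suppose that $|U|>c$ at $x_0$. Near $x_0$ there are two families of Mach lines, which make the angles $\pm\arcsin(c/|U|)$ with $U$. They are transversal to $\Gamma$ and to each other. Let $\alpha(x)$ and $\beta(x)$ be the parameters of the points at which the two Mach lines through $x$ meet $\Gamma$, named so that $\alpha>\beta$ in $\Omega$. Then $(\alpha,\beta)$ is a smooth chart, its inverse $X$ satisfies $X(\alpha,\alpha)=\Phi(\alpha)$, and
\begin{equation}\label{eikonal}
|U\cdot\nabla\alpha|=c|\nabla\alpha|,\qquad|U\cdot\nabla\beta|=c|\nabla\beta|.
\end{equation}
On $\Gamma$, the vectors $\nabla\alpha$ and $\nabla\beta$ have equal tangential components and opposite normal components.

Define $\alpha_0=0$ and $\alpha_{i+1}=\alpha_i+h_i$ for $i\in\mathbb Z$, where $h_i=2h$ for even $i$ and $h_i=h$ for odd $i$. Cut each rectangle $[\alpha_i,\alpha_{i+1}]\times[\alpha_j,\alpha_{j+1}]$ along its diagonal of positive slope. This gives a shape-regular, quasi-uniform triangulation $\tilde{\mathcal T}_h$ of the half-plane $\alpha\ge\beta$. We add the following local assumption.
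\begin{enumerate}[label=(H\arabic*),start=4]
\item In a fixed neighborhood of $x_0$, the mesh is the image of $\tilde{\mathcal T}_h$ under the continuous piecewise $\mathbb P_q$-Lagrange interpolant $X_h$ of $X$. Each $F_K$ there is $X_h$ composed with an affine map.
\end{enumerate}

\begin{lem}\label{lem:wave}
Assume \textup{(H4)} and $\Phi^{(q+1)}(0)\cdot n(x_0)\ne0$. Then there is a continuous $z_h\in V_h$ such that
\begin{gather}
\|z_h\|_\infty+h\|\nabla z_h\|_\infty+\Big\|\sum_jf_j'(u)^\top\partial_jz_h\Big\|_\infty\lesssim1,\qquad|(z_h)_m\cdot n_h|\lesssim h\ \text{ on }\Gh,\label{wave1}\\
\big|(\rho g(1,U,H),z_h)_{\Gh}\big|\ge C^{-1}h^q.\label{wave2}
\end{gather}
\end{lem}
\begin{proof}
Define
\[
\ell_\alpha=M^{-\top}\Big(1,\ -\frac{c\nabla\alpha}{U\cdot\nabla\alpha},\ 0\Big),\qquad\ell_\beta=M^{-\top}\Big(1,\ -\frac{c\nabla\beta}{U\cdot\nabla\beta},\ 0\Big).
\]
By \eqref{An} and \eqref{eikonal},
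\begin{equation}\label{null}
(f_{\nabla\alpha}')^\top\ell_\alpha=0,\qquad(f_{\nabla\beta}')^\top\ell_\beta=0.
\end{equation}
On $\Gamma$, the vector $\zeta=M^\top(\ell_\alpha+\ell_\beta)$ satisfies $\zeta_p=2$ and $\zeta_U\cdot n=0$.

Let $Z_0\in\mathbb P_q$ be given by $Z_0(0)=0$ and $\omega(\hat x)=\hat x(\hat x-1)Z_0'(\hat x)$. Then
\[
I_0:=\int_0^1\omega'Z_0\,d\hat x=\int_0^1\hat x(1-\hat x)(Z_0')^2\,d\hat x>0.
\]
Set $Z(\alpha_i+h_i\hat x)=Z_0(\hat x)$ for even $i$, and $Z(\alpha_i+h_i\hat x)=Z_0(1)-Z_0(\hat x)$ for odd $i$. The function $Z$ is continuous and bounded, and $|Z'|\lesssim h^{-1}$. Choose a smooth $\chi(\alpha,\beta)\ge0$ with $\chi(0,0)>0$. We take its support so small that (H4) applies there and $g_0$ does not vanish there. Put
\[
\tilde z(\alpha,\beta)=Z(\alpha)L_\alpha+Z(\beta)L_\beta,\qquad L_\alpha=\chi\,\ell_\alpha\circ X,\quad L_\beta=\chi\,\ell_\beta\circ X.
\]
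Let $\tilde z_h$ be the continuous $\mathbb P_k$-Lagrange interpolant of $\tilde z$ on $\tilde{\mathcal T}_h$. Then $z_h:=\tilde z_h\circ X_h^{-1}$, extended by zero, is continuous and belongs to $V_h$.

Fix a triangle of $\tilde{\mathcal T}_h$ and a point $a$ in it. Since $q\le k$, the interpolation reproduces $Z(\alpha)$ and $Z(\beta)$. On this triangle, therefore,
\begin{equation}\label{frozen}
\tilde z_h=Z(\alpha)L_\alpha(a)+Z(\beta)L_\beta(a)+\tilde r,
\end{equation}
where $\tilde r$ is a polynomial with $|\tilde r|\lesssim h$, and hence with $|\nabla\tilde r|\lesssim1$. This gives the first two bounds in \eqref{wave1}. On the corresponding element, the gradients of the two components of $X_h^{-1}$ and the matrices $f_j'(u)$ differ by $O(h)$ from the values of $\nabla\alpha$, $\nabla\beta$ and $f_j'(u)$ at $X(a)$. Thus \eqref{null} cancels the terms of order $h^{-1}$ in $\sum_j(f_j')^\top\partial_jz_h$, which proves the third bound.

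At the point $\Phi_h(\alpha)\in\Gh$, \eqref{frozen} and \eqref{dual} give
\[
(z_h)_m\cdot n_h=O(h),\qquad\rho(1,U,H)\cdot z_h=2c\,\chi(\alpha,\alpha)Z(\alpha)+O(h).
\]
Put $g_1(\alpha)=2c(\Phi(\alpha))\chi(\alpha,\alpha)g_0(\alpha)$. By Lemma \ref{lem:g} and $\int_0^1\omega'=0$,
\begin{align*}
(\rho g(1,U,H),z_h)_{\Gh}&=I_0\sum_i(-1)^ih_i^{q+1}g_1(\alpha_i)+O(h^{q+1})\\
&=\frac{2^{q+1}-1}{3}\,I_0\,h^q\int g_1\,d\alpha+O(h^{q+1}).
\end{align*}
The function $g_1$ has one sign and $g_1(0)\ne0$, so \eqref{wave2} follows.
\end{proof}

\begin{thm}\label{thm:lower2}
Let $d=2$ and let $u$ be steady, with $|U|>c$ at $x_0$. Assume \textup{(H4)} and $\Phi^{(q+1)}(0)\cdot n(x_0)\ne0$. Then for every fixed $T>0$ and small $h$
\[
\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}\ge C^{-1}h^q.
\]
\end{thm}
\begin{proof}
Suppose that $\|e\|\le\varepsilon_0h^q$ on $[0,T]$ with a small $\varepsilon_0>0$. Then $N_*(T)\le(\varepsilon_0+h)h^q$, and $\|e\|_\infty\lesssim\varepsilon_0+h$ by \eqref{etrace}. Take $\varphi=z_h$ in \eqref{erreq}. The interior face term vanishes because $z_h$ is continuous, and \eqref{wallflux} gives
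\[
T(\rho g(1,U,H),z_h)_{\Gh}=(e(T)-e(0)+Tr,z_h)-\int_0^T(f(u_h)-f(u),\nabla z_h)+\int_0^T(p^*-p,(z_h)_m\cdot n_h)_{\Gh}.
\]
We have $f(u_h)-f(u)=f'(u)e+O(|e|^2)$ and $|p^*-p|\lesssim|e|+h^q$. By \eqref{wave1}, the right-hand side is bounded by
\[
C\big(N_*+h^{-1}N_*^2+h^{1/2}N_*+h^{q+1}\big)\le C(\varepsilon_0+h)h^q,
\]
with $C$ independent of $\varepsilon_0$. This contradicts \eqref{wave2} if $\varepsilon_0$ and $h$ are small enough.
\end{proof}

\section{Example: the supersonic vortex}\label{sec:example}
We verify all hypotheses for the flow used as a benchmark in \cite{KB06,ZN17}, posed here on a full annulus. In polar coordinates $(\varrho,\theta)$ it is
\[
\rho^{\gamma-1}=1+\frac{\gamma-1}{2}\mathrm{Ma}_1^2(1-\varrho^{-2}),\qquad p=\frac{\rho^\gamma}{\gamma},\qquad U=\frac{\mathrm{Ma}_1}{\varrho}(-\sin\theta,\cos\theta),
\]
where $\mathrm{Ma}_1>1$ is the Mach number at $\varrho=1$. Its Mach lines are the level curves of $\theta\pm\Theta(\varrho)$, where
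\[
\Theta(\varrho)=\int_1^\varrho\Big(\frac{|U|^2}{c^2}-1\Big)^{1/2}\frac{d\varrho'}{\varrho'}.
\]
For a large integer $L$ there is $\varrho_2>1$ such that $\Theta(\varrho_2)=\pi/L$ and the flow is supersonic for $1\le\varrho\le\varrho_2$. Let $\Omega=\{1<\varrho<\varrho_2\}$.

Let $\vartheta$ be a smooth increasing diffeomorphism of $\mathbb R$ such that $\vartheta(\alpha)-\alpha$ has the period $2\pi/L$. Define $X(\alpha,\beta)$ as the point with
\[
\theta+\Theta(\varrho)=\vartheta(\alpha),\qquad\theta-\Theta(\varrho)=\vartheta(\beta).
\]
Then $X$ maps the strip $0\le\alpha-\beta\le2\pi/L$, taken modulo $(2\pi,2\pi)$, diffeomorphically onto $\overline\Omega$. For $h=2\pi/(3Lj)$ with $j\in\mathbb N$, the strip is a union of triangles of $\tilde{\mathcal T}_h$, and this triangulation is invariant under the shift by $(2\pi,2\pi)$. By the interpolation estimates for the smooth map $X$, its image under $X_h$ satisfies (H1)--(H4).

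In complex notation the inner wall is $\Phi=e^{i\vartheta}$, and $n=-\Phi$. For $q=1$ we have $\Phi''\cdot n=(\vartheta')^2\ne0$. For $q\ge2$, the quantity $\Phi^{(q+1)}\cdot n$ equals $(q+1)\vartheta'\vartheta^{(q)}$ plus a polynomial in $\vartheta',\dots,\vartheta^{(q-1)}$. It is nonzero at $\alpha=0$ if we take $\vartheta(\alpha)=\alpha+\epsilon\alpha^q$ near $0$ with a small $\epsilon\ne0$. Theorems \ref{thm:general}, \ref{thm:steady} and \ref{thm:lower2} now give the final result.

\begin{cor}
Consider the scheme \eqref{scheme} with \textup{(F1)}, \textup{(F2)}, \textup{(W0)} and $u_h(0)=P_hu(0)$.

\textup{(i)} For isoparametric elements with $q=k\ge3$, the above flow and meshes satisfy
\[
C^{-1}h^k\le\max_{0\le t\le T}\|u_h-u\|_{L^2(\Omega_h)}\le Ch^k.
\]
For $q=k=2$ this holds if $T$ is small.

\textup{(ii)} Let $d=2$ and $k\ge2$. The error is $O(h^{k+1/2})$ for all smooth flows and all meshes satisfying \textup{(H1)--(H3)} if and only if $q\ge k+1$.
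\end{cor}

\begin{rem}\label{rem:open}
(i) Sufficiency is proved for the rate $k+1/2$. We do not prove the rate $k+1$ that is observed with superparametric elements in \cite{ZN17}.

(ii) We have no upper bound for (W0) with $q=1$. In three dimensions we have none for $k=1$, for (W0) with $q=2$, or for (W1) with $q=1$. The lower bounds have no such restriction on the degrees.

(iii) For subsonic steady plane flows, our bounds place the rate between $q$ and $q+1/2$. For unsteady flows, for sonic walls and for $d=3$, we do not know whether the exponent $q-1/2$ in Theorem \ref{thm:general} can be raised.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:tau}}\label{app}
Let $S\subset\Gh$ be a face of an element $K$, and put $e_K=h^{-d/2}\|\xi\|_{L^2(K)}+h^{k+1}$. Then $|e|\lesssim e_K$ on $K$, and $e_K\lesssim h^{1/2}$ by \eqref{apriori}. For a field $w$ define
\[
\tau[w]=U(w)\cdot n_h-\sigma[w]\,\nu\cdot n_h.
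\]
Thus $\tau_h=\tau[u_h]$ and $|\tau[u]-g|\le|\sigma[u]|\lesssim h$. It suffices to show that
\begin{equation}\label{local}
|\sigma_h-\sigma[u]|\lesssim e_K,\qquad|\tau_h-\tau[u]|\lesssim he_K\qquad\text{on }S.
\end{equation}
Indeed, the two pointwise assertions follow at once. Summation over the $O(h^{1-d})$ wall faces gives
\[
\|\tau_h-\tau[u]\|_{\Gh}^2\lesssim\sum_Sh^{d+1}e_K^2\lesssim hN^2,
\]
which yields the third.

For (W0), \eqref{local} is clear because $\tau[w]=0$. For (W1) we have $\tau[w]=U(w)\cdot(n_h-(\nu\cdot n_h)\nu)$. The vector in parentheses is $O(h)$ by (H3), so \eqref{local} holds again.

For (W2), the expression for $\tau[w]$ contains the additional term
\begin{equation}\label{extra}
\big(U(w(x))-U(w(\pi x))\big)\cdot\nu\,(\nu\cdot n_h).
\end{equation}
Let $K^*$ be a ball of radius $Ch$ containing $K$ and $\pi(S)$, and extend $u_h|_K$ and $(P_hu)|_K$ to $K^*$ as polynomials. By the equivalence of norms on $\mathbb P_k$, we have $|\xi|+h|\nabla\xi|\lesssim e_K$ on $K^*$. Comparison of $P_hu$ with a Taylor polynomial of $u$ gives the same bound for $\delta$. Hence $u_h$ is admissible on $K^*$, and there
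\[
|U(u_h)-U(u)|+h|\nabla(U(u_h)-U(u))|\lesssim e_K.
\]
This proves the first bound in \eqref{local}. Since $|x-\pi x|\lesssim h^2$, the values of \eqref{extra} for $w=u_h$ and for $w=u$ differ by $O(he_K)$, which proves the second. \qed
\end{document}
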